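\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{{\bf Remark}}
\numberwithin{equation}{section}
\newcommand{\MM}{\mathcal M}
\newcommand{\XX}{\mathcal X}
\newcommand{\YY}{\mathcal Y}
\newcommand{\EE}{\mathcal E}
\newcommand{\GG}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\ee}{\mathrm e}
\newcommand{\ep}{\varepsilon}
\newcommand{\MA}{\mathrm{MA}}
\newcommand{\db}{\bar\partial}

\title{\bf The Gas of Abelian Vortices on a K\"ahler Manifold\\ and the Monge--Amp\`ere Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We find the thermodynamic limit of abelian vortices on projective manifolds of any dimension, at every density below the Bradlow bound. Let $\MM_k$ be the moduli space of vortices on the $k$-th power of an ample line bundle, with its $L^2$-metric. We prove that Brownian motion on $\MM_k$, from any starting point, follows a deterministic complex Monge--Amp\`ere flow, outside an event of probability $\exp(-c\dim\MM_k)$. The volume of $\MM_k$ concentrates at the unique fixed point of the flow, where the Monge--Amp\`ere density of the curvature is proportional to the squared norm of the Higgs field. From complex dimension two onwards the gas can change phase: at high density the Higgs field of a typical vortex can be expelled from an open set. At low density the typical curvature tends to a solution of the Calabi--Yau equation. We deduce that a holomorphic map of large degree to projective space, chosen at random with the $L^2$-volume, pulls back the Fubini--Study form to an approximate solution of that equation.
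\end{abstract}

\tableofcontents

\section{Introduction}

An abelian vortex on a compact K\"ahler manifold $(M,\omega)$ of complex dimension $m$ consists of a unitary connection $A$ on a hermitian line bundle and an $n$-tuple of sections $\phi$, subject to
\begin{equation}\label{vortex}
\db_A\phi=0,\qquad i\Lambda F_A+e^2\big(|\phi|^2-\tau\big)=0,\qquad F_A^{0,2}=0 .
\end{equation}
For $n=1$ these describe the absolute minima of the abelian Higgs energy, and for $n>1$ those of the simplest gauged linear sigma-model. The kinetic energy
\begin{equation}\label{kinetic}
\int_M \frac1{2e^2}|\dot A|^2+|\dot\phi|^2 ,
\end{equation}
evaluated on variations orthogonal to the gauge orbits, defines the $L^2$-metric on the moduli space. (The coefficient of $|\dot A|^2$ varies in the literature. We use the one for which the second equation is a moment map.)

The volume form of this metric is the Gibbs measure of a gas of slowly moving vortices. This is the main reason why so much effort has gone into computing volumes. On Riemann surfaces, Manton \cite{Ma1} and Manton and Nasir \cite{MN} obtained the Clausius equation of state from the total volume. The calculation was developed further in \cite{Pe,Ba1,Ro}, and Manton \cite{Ma2} used the heat kernel of the moduli space to find quantum corrections. Baptista \cite{Ba2} carried the subject to higher dimensions. He described the moduli spaces over simply connected manifolds and abelian varieties, found their K\"ahler classes and several volumes, and conjectured that the $L^2$-geometry of spaces of holomorphic maps is their strong coupling limit; see \cite{Liu} for surfaces.

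These calculations are cohomological. They give the total mass of the Gibbs measure, but on a general manifold they do not say where that mass lies. On a surface one expects the vortices to spread out evenly. For $m\geq2$ they are hypersurfaces, and it is not clear what a typical one looks like, or how the gas relaxes towards it. The obvious guess is that the curvature becomes harmonic. We will see that this is false in general.

In this article we answer both questions. Take the line bundle to be $L^k$, with $L$ ample, and let $k\to\infty$ at fixed density. Write the normalized curvature as $\alpha=\theta+dd^cu$. We prove that under Brownian motion on the moduli space the potential $u$ obeys, in the limit,
\begin{equation}\label{introflow}
(\tau-\Lambda\alpha)\,\frac{\partial u}{\partial t}\ =\ \text{const}\cdot\frac{(\theta+dd^cPu)^m}{\omega^m},
\end{equation}
where $Pu$ is the $\theta$-plurisubharmonic envelope of $u$. Almost all the volume of the moduli space lies near the unique equilibrium of this flow. Where the Higgs field is present, the equilibrium satisfies the local equation of state
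\[
\alpha^m\ =\ \text{const}\cdot|\phi|^2\,\omega^m,\qquad |\phi|^2=\tau-\Lambda\alpha .
\]
There is no restriction on the dimension, the K\"ahler metric, the first Betti number or the initial vortex.

Section 2 contains the precise statements, Theorems \ref{thm:flow}--\ref{thm:eq}, followed by examples. In Section 3 we solve \eqref{introflow}, using an implicit time discretization and a relative energy in the spirit of Dafermos \cite{Da}. Section 4 is the core of the paper. We show that the zero modes of \emph{every} vortex of large degree are distributed over $M$ according to the Monge--Amp\`ere measure of its potential (Proposition \ref{prop:density}). The relative energy then turns out to be almost a supermartingale. Because these estimates hold pointwise on the moduli space, we need no local equilibrium argument of the kind used for interacting diffusions \cite{Va}. In Section 5 we pass to infinite coupling and treat holomorphic maps $M\to\CC\PP^{n-1}$ (Theorem \ref{thm:maps}).

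The closest earlier limit theorems concern other measures. Zeros of Gaussian sections equidistribute to a curvature form that is chosen in advance \cite{SZ}. On curves, Zelditch \cite{Ze} studied Gaussian-type measures on the vortex moduli space, and Feng and Zelditch \cite{FZ} studied non-Gaussian variants. Berman \cite{Be2} obtains K\"ahler--Einstein metrics from random points with a determinantal interaction, and discusses the Calabi--Yau equation as the case of zero inverse temperature in \cite[\S6.1]{Be2}. Berman and \"Onnheim \cite{BO} study a related stochastic dynamics in the toric setting. Proposition \ref{prop:density} is modelled on the convergence of Bergman measures \cite{BB,BBW} and uses the local Morse inequality \cite{Be1}. The formal limit $\tau\to\infty$ of \eqref{introflow} is the flow introduced by Phong, Picard and Zhang \cite{PPZ} as a reduction of the Anomaly flow.

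Our dynamical result concerns the heat flow of the moduli space, not its geodesic flow. We do not identify the best exponent $c$ in the estimates, and we do not treat gauge groups of higher rank.

\section{Vortices of large degree}

\subsection{General description}

Let $M$ be connected, let $L\to M$ be ample, and put $V=c_1(L)^m$. Integrals of functions, and the $L^2$-norm $\|\cdot\|$, refer to the probability measure $\mu$ proportional to $\omega^m$. We write $dd^c=\frac{i}{2\pi}\partial\db$, so that $\Lambda dd^cu=\Delta u/4\pi$, where $\Delta\leq0$ is the Laplace--Beltrami operator.

Consider \eqref{vortex} on $L^k$ with $e^2=2\pi k$. Equivalently, the coupling is fixed and the K\"ahler form is $k\omega$. The form $\alpha=iF_A/2\pi k$ lies in $c_1(L)$, and the second equation reads $\Lambda\alpha+|\phi|^2=\tau$. We assume the Bradlow condition
\[
\sigma:=\int(\tau-\Lambda\alpha)>0 .
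\]
The case of interest is that of constant $\tau$. We allow $\tau$ to be any smooth function, since this will be useful in Section 5. Choose a hermitian metric $h$ on $L$ whose curvature form $\theta\in c_1(L)$ satisfies $\tau-\Lambda\theta=\sigma$. For constant $\tau$ this means that $\theta$ is harmonic. It need not be positive. Put $\kappa=1/4\pi\sigma$ and
\[
\alpha_u=\theta+dd^cu,\qquad \nu_u=\frac{\tau-\Lambda\alpha_u}{\sigma}=1-\kappa\Delta u,\qquad D(u)=\int u+\frac\kappa2|\nabla u|^2 .
\]
Thus $\int\nu_u=1$, and $\nu_u$ is the first variation of $D$.

Up to isomorphism, the holomorphic structures on $L^k$ are $\db+a$, with $a$ a harmonic $(0,1)$-form. With the metric $h^k$ they all have curvature form $k\theta$. For large $k$, by Kodaira vanishing, their spaces of holomorphic $n$-tuples $s$ form a vector bundle over $\mathrm{Pic}^0M$. For each $s\neq0$ the equation
\begin{equation}\label{KW}
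|s|^2\,\ee^{-ku}=\nu_u
\end{equation}
has a unique smooth solution \cite{KW}. Then $\phi=\sqrt\sigma\,\ee^{-ku/2}s$ and $\db_A=\db+a+\frac k2\db u$ define a vortex with $\alpha=\alpha_u$, and every vortex arises in this way \cite{Br,Ba2}. The moduli space $\MM_k$ is the projectivization of the vector bundle. It is a compact complex manifold of dimension
\[
N=n\,h^0(L^k)-1+q\ \sim\ nVk^m/m!\,,\qquad q=h^{0,1}(M).
\]
We give it the metric $g$ obtained from \eqref{kinetic} by integrating against $\mu/\sigma$. By \emph{Brownian motion} we mean the diffusion $X_t$ on $\MM_k$ with generator
\[
\GG=\frac{k}{4N}\,\Delta_g .
\]
Its invariant probability measure is the normalized $L^2$-volume.

\subsubsection*{Macroscopic states}

At a maximum point of $|s|^2\ee^{-ku}$ we have $\Lambda\alpha_u\geq0$, because $\log|s|^2$ is $k\theta$-plurisubharmonic (psh). So solutions of \eqref{KW} satisfy $0\leq\nu_u\leq C_0:=\max\tau/\sigma$. Note that $C_0>1$. Define
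\[
\YY=\{u\in C^0(M):\ 0\leq\nu_u\leq C_0\},\qquad \XX=\{u\in\YY:\ D(u)=0\},
\]
where $\Delta u$ is taken in the sense of distributions. By elliptic regularity $\XX$ is compact in $C^1(M)$. For $x\in\MM_k$ we scale $s$ so that $D(u)=0$, and put
\[
u_x=u\in\XX,\qquad \psi_x=\tfrac1k\log|s|^2 .
\]
The potential $u_x$ determines the curvature and $|\phi|^2=\sigma\nu_{u_x}$. For $n=1$, the current $\theta+dd^c\psi_x$ is $1/k$ times the zero divisor of $\phi$.

For continuous $u$, let $Pu$ be the largest $\theta$-psh function below $u$, and let $\MA(u)=\alpha_{Pu}^m/V$. This is a probability measure. If $\Delta u$ is bounded, then
\[
\MA(u)=\rho_u\,\mu,\qquad \rho_u=\mathbf 1_{\{Pu=u\}}\,\frac{\alpha_u^m}{V\mu},
\]
and $\alpha_u\geq0$ almost everywhere on the contact set $\{Pu=u\}$. These and the other facts that we quote from pluripotential theory are listed as (P1)--(P5) in Appendix A.1. In particular there is a constant $C_1$ such that, almost everywhere,
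\begin{equation}\label{contact}
\nu_u\leq C_0\ \text{ on }\{Pu=u\},\qquad\text{and}\qquad \rho_u\leq C_1\ \text{ whenever }\nu_u\geq0 .
\end{equation}

\subsection{Main results}

The limit equation is
\begin{equation}\label{flow}
\nu_f\,\partial_tf=\rho_f .
\end{equation}
By a \emph{solution} we mean a map $f:[0,\infty)\to\YY$ that is non-decreasing in $t$, is Lipschitz with values in $C^0(M)$, has $\partial_tf\in L^2_{\rm loc}([0,\infty);W^{1,2}(M))$, and satisfies \eqref{flow} almost everywhere. Along a solution $\frac{d}{dt}D(f)=\int\rho_f=1$. So if $f(0)\in\XX$, then $f(t)-t\in\XX$ for all $t$.

\begin{theorem}\label{thm:flow}
{\bf (i)} Every $f_0\in\XX$ with $\operatorname{ess\,inf}\nu_{f_0}>0$ is the initial value of a unique solution of \eqref{flow}.

\noindent{\bf (ii)} There is a unique semigroup of continuous maps $S_t:\XX\to\XX$ such that $S_tf(0)=f(t)-t$ for every solution with $f(0)\in\XX$.

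\noindent{\bf (iii)} There is a unique $u_*\in\XX$ with
\begin{equation}\label{state}
\nu_{u_*}=\rho_{u_*} .
\end{equation}
As $t\to\infty$ we have $S_tu\to u_*$ in $C^1$, uniformly in $u\in\XX$.
\end{theorem}

The next two theorems are the main results of the paper.

\begin{theorem}[Hydrodynamic limit]\label{thm:dyn}
For all $\delta,T>0$ there is $c>0$ such that, for all large $k$ and every starting point $x\in\MM_k$,
\[
\mathrm{Prob}_x\Big(\sup_{t\leq T}\|u_{X_t}-S_tu_x\|_{C^1}>\delta\Big)\leq\ee^{-cN},
\]
and also
\[
\sup_{t\geq0}\ \mathrm{Prob}_x\Big(\|u_{X_t}-S_tu_x\|_{C^1}>\delta\Big)\leq\ee^{-cN}.
\]
\end{theorem}

\begin{theorem}[Typical vortices]\label{thm:eq}
For every $\delta>0$ there is $c>0$ such that, for all large $k$, the set of $x\in\MM_k$ with
\[
\|u_x-u_*\|_{C^1}+\|\psi_x-Pu_*\|_{L^1}>\delta
\]
has volume at most $\ee^{-cN}\,\mathrm{Vol}\,\MM_k$.
\end{theorem}

Thus the curvature of a typical vortex converges weakly to $\alpha_*:=\alpha_{u_*}$, and $|\phi|^2$ converges weakly to $\tau-\Lambda\alpha_*$. For $n=1$ its normalized divisor converges to $\theta+dd^cPu_*$. Every K\"ahler form in $c_1(L)$ with $\Lambda\alpha<\tau$ is a limit of vortex curvatures (see the end of Appendix A.2), so every such form occurs as an initial state in Theorem \ref{thm:dyn}.

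\subsubsection*{Examples}

In these examples $\tau$ is constant.

\medskip\noindent
{\bf (1)} Let $m=1$. Then $Pu=u$ for all $u\in\YY$. In terms of the vortex density $\varrho=\Lambda\alpha$, the flow is
\[
\partial_t\varrho=\frac{\sigma}{4\pi(\tau-\sigma)}\,\Delta\Big(\frac{\varrho}{\tau-\varrho}\Big).
\]
The quantity in brackets is, up to a constant, the Clausius pressure of \cite{Ma1}. Here it appears as a local quantity, out of equilibrium.

\medskip\noindent
{\bf (2)} Suppose that $\theta>0$ and $\theta^m=V\mu$. This holds on a flat abelian variety, and whenever $[\omega]$ is proportional to $c_1(L)$. Then $u_*=0$, and typical curvatures are close to the harmonic form. Conversely, if $u_*=0$ then $\MA(0)=\mu$, so the contact set has full measure, $\theta\geq0$ and $\theta^m=V\mu$.

\medskip\noindent
{\bf (3)} By Yau's theorem \cite{Ya} there is a unique K\"ahler form $\alpha_{\rm CY}\in c_1(L)$ with $\alpha_{\rm CY}^m=V\mu$. It is Ricci-flat if $\omega$ is. Apply the implicit function theorem at $\kappa=0$, in H\"older spaces modulo constants, to the equation $\alpha_u^m=V(1-\kappa\Delta u)\mu$. For small $\kappa$ it gives a smooth solution with $\alpha_u>0$ and $\Lambda\alpha_u<\tau$. By uniqueness this is $u_*$. So for large $\tau$ the form $\alpha_*$ is K\"ahler, the limiting Higgs density is positive everywhere, and $\alpha_*\to\alpha_{\rm CY}$ smoothly as $\tau\to\infty$.

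\medskip\noindent
{\bf (4)} Call the open set $\Omega=\{Pu_*<u_*\}$ the \emph{normal region}. Since $\psi_x\leq Pu_x+k^{-1}\log C_0$, we have
\[
|\phi|^2\leq\tau\,\ee^{k(Pu_x-u_x)} .
\]
So the Higgs field of a typical vortex is exponentially small on compact subsets of $\Omega$. We claim that \emph{$\Omega$ is non-empty whenever $\tau[\omega]-c_1(L)$ is not nef}. Indeed, if $\Omega$ is empty, then $\alpha_*\geq0$ and $\Lambda\alpha_*\leq\tau$. Hence $\tau\omega-\alpha_*$ is a positive closed current with continuous potentials, and its class is nef.

For $m\geq2$ this criterion is compatible with the Bradlow condition. Let $M$ be the blow-up of $\CC\PP^2$ at a point, with hyperplane class $H$ and exceptional curve $E$. Take $c_1(L)=2H-E$ and $[\omega]=H-E/10$. Vortices exist for $\tau>380/99$. Intersecting with $E$ shows that $\Omega\neq\emptyset$ for $380/99<\tau<10$. By Example (3), $\Omega=\emptyset$ for large $\tau$. The gas therefore has two different phases.

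\section{The macroscopic flow}

From now on $C$ denotes constants that do not depend on $k$, on the vortex, or on elements of $\XX$.

\subsection{Relative energy}

\begin{lemma}\label{lem:mono}
Let $u,f$ have bounded Laplacians and put $v=u-f$. For every bounded non-decreasing function $\Gamma$ that is continuous, or is the indicator function of an interval $(c,\infty)$,
\[
\int\Gamma(v)\,(\rho_u-\rho_f)\ \leq\ 0\ \leq\ \int\Gamma(v)\,(\nu_u-\nu_f).
\]
\end{lemma}
\begin{proof}
For smooth $\Gamma$ the last integral is $\kappa\int\Gamma'(v)|\nabla v|^2\geq0$, and the other cases follow by approximation. For the first inequality it is enough to treat indicator functions. We have $v\leq Pu-Pf$ on the contact set of $u$, and $v\geq Pu-Pf$ on that of $f$. With $B=\{Pu-Pf>c\}$, the comparison principle (P2) gives
\[
\MA(u)(\{v>c\})\leq\MA(u)(B)\leq\MA(f)(B)\leq\MA(f)(\{v>c\}).\qedhere
\]
\end{proof}

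For $u,f\in\YY$ and $v=u-f$, define
\begin{equation}\label{E}
\EE(u,f)=\int\ee^{v}\Big(1+\frac\kappa2|\nabla u|^2-\frac\kappa2|\nabla f|^2\Big)
=\int\ee^v\Big(\nu_f+\frac\kappa2|\nabla v|^2\Big)
=\int\ee^v\,\frac{\nu_u+\nu_f}2 .
\end{equation}
The three expressions agree by integration by parts. From the first, the variations are
\begin{equation}\label{dE}
\frac{\delta\EE}{\delta u}=\ee^v\Big(\nu_u-\frac\kappa2|\nabla v|^2\Big),\qquad
\frac{\delta\EE}{\delta f}=-\ee^v\Big(\nu_f+\frac\kappa2|\nabla v|^2\Big).
\end{equation}

\begin{lemma}\label{lem:dist}
The function $d=\EE-1$ on $\XX\times\XX$ is continuous and non-negative, and it vanishes exactly on the diagonal. By compactness, $d(u,f)$ is therefore uniformly small if and only if $\|u-f\|_{C^1}$ is.
\end{lemma}
\begin{proof}
The function $\bar\nu=(\nu_u+\nu_f)/2$ is a probability density, and $\int v\bar\nu=D(u)-D(f)=0$. Jensen's inequality gives $\EE\geq1$, with equality only if $v\bar\nu=0$ almost everywhere. In that case $\kappa\|\nabla v\|^2=\int v(\nu_u-\nu_f)=0$, and so $v=0$.
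\end{proof}

If $u(t)$ and $f(t)$ are two solutions, the chain rule, \eqref{dE} and Lemma \ref{lem:mono} give
\begin{equation}\label{contract}
\frac{d}{dt}\EE(u,f)=\int\ee^v(\rho_u-\rho_f)-\frac\kappa2\int\ee^v|\nabla v|^2(\partial_tu+\partial_tf)
\leq-\frac\kappa2\int\ee^v|\nabla v|^2\,\partial_tf\leq0 .
\end{equation}

\subsection{Existence and equilibrium}

\begin{lemma}\label{lem:step}
Let $f\in\YY$ and $0<\delta\leq1$. There is $f'\in\YY$ with $f'>f$ and $\nu_{f'}\,(f'-f)=\delta(\rho_{f'}+\delta)$.
\end{lemma}
\begin{proof}
For a measurable function $0\leq G\leq C_1$, consider the equation
\[
\nu_f-\kappa\Delta v=\delta(G+\delta)/v,\qquad v>0 .
\]
The constant $\delta^2/C_0$ is a subsolution, and $B-f$ is a supersolution for a large constant $B$. So there is a solution $v_G$ between them. It is unique, because the right-hand side decreases in $v$. Its Laplacian is bounded independently of $G$. By compactness and uniqueness, $G\mapsto v_G$ is continuous from the weak-$*$ topology to $C^0$.

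By \eqref{contact} and (P1), the map $G\mapsto\rho_{f+v_G}$ is a continuous self-map of the weak-$*$ compact convex set $\{0\leq G\leq C_1\}$. Let $G$ be a fixed point, given by the Schauder--Tychonoff theorem, and put $f'=f+v_G$. It remains to check that $\nu_{f'}\leq C_0$. On the contact set of $f'$ this is \eqref{contact}. Elsewhere $\nu_{f'}=\delta^2/v_G\leq C_0$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:flow}}]
(i) Uniqueness follows from \eqref{contract} and Lemma \ref{lem:dist}. For existence, iterate Lemma \ref{lem:step} to obtain $f_0<f_1<\cdots$. Write $\nu_j$ and $\rho_j$ for the corresponding densities, and put
\[
r_j=\frac{\rho_j+\delta}{\nu_j},\qquad R=\frac{C_1+1}{\operatorname{ess\,inf}\nu_0}.
\]
Then $r_0\leq R$, and $r_{j+1}=(f_{j+1}-f_j)/\delta$.

We first show that $r_j\leq R$ for all $j$. Assume this for $j$, and let $B$ be the open set $\{f_{j+1}-f_j>\delta R\}$. By Lemma \ref{lem:mono},
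\[
\int_Br_{j+1}\nu_{j+1}=\int_B(\rho_{j+1}+\delta)\leq\int_B(\rho_j+\delta)\leq R\int_B\nu_j\leq R\int_B\nu_{j+1}.
\]
Since $r_{j+1}>R$ and $\nu_{j+1}>0$ on $B$, this set is empty.

Next consider the entropies $H_j=\int(\rho_j+\delta)\log r_j$. Jensen's inequality gives $H_j\geq0$, and clearly $H_0\leq2\log R$. The function $(y,z)\mapsto y\log(y/z)$ is convex, so
\[
H_{j+1}-H_j\leq\int(1+\log r_{j+1})(\rho_{j+1}-\rho_j)-\int r_{j+1}(\nu_{j+1}-\nu_j)\leq-\kappa\delta\,\|\nabla r_{j+1}\|^2 .
\]
The first integral is non-positive by Lemma \ref{lem:mono}, and in the second we used $\nu_{j+1}-\nu_j=-\kappa\delta\Delta r_{j+1}$.

Let $f^\delta(t)$ be the piecewise linear interpolation with $f^\delta(j\delta)=f_j$. It takes values in $\YY$, and we have shown that
\begin{equation}\label{apriori}
0\leq\partial_tf^\delta\leq R,\qquad \int_0^\infty\|\nabla\partial_tf^\delta\|^2\,dt\leq\frac{2\log R}{\kappa}.
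\end{equation}
Along a subsequence $\delta\to0$, the maps $f^\delta$ converge in $C^1(M)$, locally uniformly in $t$, to a map $f$ that also satisfies \eqref{apriori}. The derivatives $\partial_tf^\delta$ converge weakly in $L^2_{\rm loc}W^{1,2}$. The piecewise constant interpolation $\bar f^\delta$, equal to $f_{j+1}$ on $(j\delta,(j+1)\delta]$, has the same limit $f$. For every smooth compactly supported function $\chi(t,\cdot)$,
\[
\iint\chi\,\partial_tf^\delta+\kappa\nabla\bar f^\delta\cdot\nabla(\chi\,\partial_tf^\delta)=\iint\chi\,(\rho_{\bar f^\delta}+\delta).
\]
Both sides pass to the limit, the right-hand one by (P1). Hence $f$ solves \eqref{flow}.

(ii) The initial values in (i) are dense in $\XX$: replace $u$ by $(1-b)u$ plus a constant, and let $b\to0$. By \eqref{contract} and Lemma \ref{lem:dist}, the maps $f(0)\mapsto f(t)-t$ are uniformly equicontinuous on the set of all initial values of solutions. They therefore extend uniquely to maps $S_t$ on $\XX$, with
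\begin{equation}\label{nonexp}
d(S_tu,S_tf)\leq d(u,f).
\end{equation}
Time translates of solutions are solutions, which gives the semigroup law.

(iii) Let $f$ be the solution with $f(0)=0$. By \eqref{apriori} there are times $t_i\to\infty$ at which \eqref{flow} holds and $\|\nabla\partial_tf(t_i)\|\to0$. Along a subsequence, $f(t_i)-t_i$ tends to some $u_*\in\XX$, and $\partial_tf(t_i)$ tends in $L^2$ to a constant $r$. Then $r\nu_{u_*}=\rho_{u_*}$, and integration gives $r=1$.

Now $u_*+t$ is a solution. For any solution $u$ starting in $\XX$, inequality \eqref{contract} gives
\[
\frac d{dt}\,d\big(u(t)-t,\,u_*\big)\leq-\frac\kappa2\int\ee^v|\nabla v|^2,\qquad v=u(t)-t-u_* .
\]
The right-hand side is a continuous function of $u(t)-t\in\XX$ that vanishes only at $u_*$. Since $\XX$ is compact and $d$ is bounded, $S_tu\to u_*$ uniformly on a dense subset of $\XX$, and hence on $\XX$. In particular \eqref{state} has no other solution.
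\end{proof}

\section{The $L^2$-metric in large degree}

\subsection{Variations of a vortex}

Fix $x\in\MM_k$ and holomorphic coordinates $z$ centred at $x$. Lift them to a holomorphic family $(a_z,s_z)$, and let $u=u(z)$ solve \eqref{KW}. By the implicit function theorem $u$ is smooth in $z$. For a tangent vector $\xi$ at $x$, let $\partial_\xi$, or a dot, denote the complex derivative in the direction $\xi$, and let $\db_\xi$ be its conjugate. At $z=0$ put
\[
\ep=\frac\kappa k,\qquad w=k\,\partial_\xi u,\qquad p=k\,\partial_\xi\db_\xi u,\qquad \tilde s=\ee^{-ku/2}s,\qquad \eta=\ee^{-ku/2}(\dot s-ws).
\]
Multiplying $s_z$ by the exponential of an affine function of $z$, we arrange that $u(0)=u_x$ and that $\int w=0$ for all $\xi$. This does not affect $\tilde s$, $\eta$, $p$ or $\nabla w$, apart from a common constant phase in $\tilde s$ and $\eta$. We write $\nu=\nu_{u_x}=|\tilde s|^2$.

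\begin{lemma}\label{lem:var}
We have $p\geq0$, and
\begin{gather}
\langle\eta,\tilde s\rangle=-\ep\Delta w,\qquad(\nu-\ep\Delta)\,p=|\eta|^2,\label{lin}\\
|\xi|_g^2=\int|\eta|^2+\ep|\nabla w|^2+2\ep|\dot a|^2,\qquad
k\,\partial_\xi\db_\xi D(u)=\int|\eta|^2+\ep|\nabla w|^2 .\label{metric}
\end{gather}
\end{lemma}
\begin{proof}
Applying $\partial_\xi$ and $\partial_\xi\db_\xi$ to \eqref{KW} gives \eqref{lin}. The maximum principle then gives $p\geq0$.

After adding the infinitesimal unitary gauge transformation generated by $\operatorname{Im}w$, the variation of the vortex is $\dot\phi=\sqrt\sigma\,\eta$ and $\dot A^{0,1}=\dot a+\db w$. The first identity in \eqref{lin} says that this is orthogonal to the gauge orbit. Now $|\dot A|^2=2|\dot A^{0,1}|^2$, $\|\db w\|^2=\frac12\|\nabla w\|^2$ and $1/e^2=2\ep\sigma$. This gives the formula for $g$. Finally $k\,\partial_\xi\db_\xi D(u)=\int\nu p+\ep|\nabla w|^2$, and $\int\nu p=\int|\eta|^2$ by \eqref{lin}.
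\end{proof}

In particular $g$ has the local K\"ahler potential $kD(u)+2\ep\|a\|^2$. For a unitary basis $\xi_1,\dots,\xi_N$ at $x$ we therefore have $\GG=\frac kN\sum_j\partial_{\xi_j}\db_{\xi_j}$ at that point. Define the \emph{density of zero modes}
\[
\beta_x=\frac1N\sum_{j=1}^N\big(|\eta_j|^2+\ep|\nabla w_j|^2\big).
\]
It does not depend on the basis. The form $2\ep\|\dot a\|^2$ is bounded by $g$ and has rank at most $q$, so $1-q/N\leq\int\beta_x\leq1$.

\begin{lemma}\label{lem:rellich}
For unit $\xi$ we have $\sqrt\ep\,\|w\|\leq C$. Moreover $\frac1N\sum_j\sqrt\ep\,\|w_j\|\to0$ as $k\to\infty$, uniformly in $x$ and in the basis.
\end{lemma}
\begin{proof}
The first claim is the Poincar\'e inequality. Let $0<\lambda_1\leq\lambda_2\leq\cdots$ be the positive eigenvalues of $-\Delta$, with orthonormal eigenfunctions $e_i$. Put $c_i=\ep\lambda_i\sum_j|\int w_je_i|^2$. The linear map $\xi\mapsto\sqrt\ep\,\nabla w$ has norm at most one, so $c_i\leq1$ and $\sum_ic_i\leq N$. Hence
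\[
\sum_j\ep\|w_j\|^2=\sum_i\frac{c_i}{\lambda_i}\leq\sum_{i=1}^N\frac1{\lambda_i}=o(N),
\]
and we conclude by Cauchy--Schwarz.
\end{proof}

\subsection{The density of zero modes}

\begin{proposition}\label{prop:density}
As $k\to\infty$,
\[
\sup_{x\in\MM_k}\Big|\int\chi\,(\beta_x-\rho_{u_x})\Big|\longrightarrow0,
\]
uniformly for $\chi$ in compact subsets of $C^0(M)$.
\end{proposition}
\begin{proof}
By compactness and (P1), it is enough to consider a sequence $x_k$ such that $u_k:=u_{x_k}\to u$ uniformly and $\beta_{x_k}\mu$ converges weakly to a probability measure $\beta$, and to show that $\beta=\MA(u)$. Let $U$ be open, and let $0\leq\chi\leq1$ be smooth with support $S\subset U$. We will prove that
\begin{equation}\label{upper}
\int\chi^2\,d\beta\leq\MA(u)(\bar U).
\end{equation}
This gives $\beta\leq\MA(u)$ on compact sets, and equality follows since both measures have mass one.

For a unit vector $\xi$, put $y=\ee^{-ku_k/2}\dot s=\eta+w\tilde s$. By \eqref{lin} and integration by parts,
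\[
\int\chi^2\langle\eta,y\rangle=\int\chi^2\big(|\eta|^2+\ep|\nabla w|^2\big)+2\ep\int\chi\,\bar w\,\nabla\chi\cdot\nabla w .
\]
Since $\|\eta\|\leq1$ and $\sqrt\ep\,\|\nabla w\|\leq1$, we obtain
\begin{equation}\label{cacc}
\int\chi^2\big(|\eta|^2+\ep|\nabla w|^2\big)\leq\|\chi y\|+C_\chi\sqrt\ep\,\|w\| .
\end{equation}
We also have $\|y\|\leq1+\sqrt{C_0}\,\|w\|\leq C\sqrt k$.

Fix $b>0$. Lemma \ref{lem:dim} in the Appendix gives $c>0$ and, for large $k$, a space $W$ of holomorphic $n$-tuples, of codimension at most $N(\MA(u)(\bar U)+b)$, whose elements have all but a fraction $\ee^{-ck}$ of their weighted mass outside $S$. Since $u_k\to u$ uniformly, this remains true for the weight $\ee^{-ku_k}$ after decreasing $c$. If $\dot a=0$ then $\dot s$ is holomorphic. So the conditions $\dot a=0$ and $\dot s\in W$ define a subspace $T'$ of the tangent space, of codimension at most $q+\operatorname{codim}W$. For unit $\xi\in T'$ we have $\|\chi y\|\leq C\sqrt k\,\ee^{-ck/2}$.

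Choose a unitary basis that extends a basis of $T'$. Use \eqref{cacc} for the basis vectors in $T'$, and bound its left-hand side by $1$ for the others. By Lemma \ref{lem:rellich},
\[
\int\chi^2\beta_{x_k}\leq\MA(u)(\bar U)+b+o(1).
\]
This proves \eqref{upper}.
\end{proof}

\subsection{The Laplacian of the relative energy}

The function $J(x)=\int u_x$ is bounded on $\MM_k$, uniformly in $k$.

\begin{proposition}\label{prop:lap}
There is a constant $C_2$ such that, for $f\in\XX$, the smooth function $Z_f(x)=\EE(u_x,f)-C_2J(x)/k$ satisfies
\[
\GG Z_f(x)\leq\int\ee^{u_x-f}\rho_f-\EE(u_x,f)+o(1),\qquad |\nabla Z_f|_g^2\leq\frac Ck .
\]
The term $o(1)$ tends to zero as $k\to\infty$, uniformly in $x\in\MM_k$ and $f\in\XX$.
\end{proposition}
\begin{proof}
Near $x$ the normalized potential is $u-D(u)$, where $u=u(z)$. So the two functions that make up $Z_f$ are $\ee^{-D(u)}\EE(u,f)$ and $\int u-D(u)$. Let $\xi$ be a unit vector and put $v=u_x-f$. The functions $v$, $|\nabla v|$ and $\Delta v$ are uniformly bounded. By \eqref{dE}, the derivatives $\partial_\xi$ of $\EE$, $D$ and $\int u$ are all bounded by $C\|w\|/k\leq C/\sqrt k$. This gives the gradient estimate.

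Differentiate the first expression in \eqref{E} twice. The result is
\[
k\,\partial_\xi\db_\xi\EE=\int\ee^v\Big(\nu-\frac\kappa2|\nabla v|^2\Big)p+\ep\int\ee^v|\nabla w|^2+O\big(\ep\|w\|^2+\ep\|w\|\,\|\nabla w\|\big).
\]
The error is $O(\sqrt\ep\,\|w\|)$, by Lemma \ref{lem:rellich}. Since $p\geq0$, we may drop the term containing $|\nabla v|^2$. By \eqref{lin},
\[
\int\ee^v\nu p=\int\ee^v|\eta|^2+\ep\int p\,\Delta\ee^v\leq\int\ee^v|\eta|^2+\frac{C_2}k\int p ,
\]
where $C_2$ is a uniform bound for $\kappa\Delta\ee^v$.

In $k\,\partial_\xi\db_\xi(\ee^{-D}\EE)$, the products of first derivatives contribute $O(\|w\|^2/k)=O(\sqrt\ep\,\|w\|)$. Also $k\,\partial_\xi\db_\xi J\geq\int p-1$, by \eqref{metric}. The terms in $\int p$ therefore cancel in $Z_f$, and using \eqref{metric} once more we find
\[
k\,\partial_\xi\db_\xi Z_f\leq\int\big(\ee^v-\EE(u_x,f)\big)\big(|\eta|^2+\ep|\nabla w|^2\big)+C\sqrt\ep\,\|w\|+\frac{C_2}k .
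\]
Average this over a unitary basis. Lemma \ref{lem:rellich} gives
\[
\GG Z_f\leq\int\ee^v\beta_x-\EE(u_x,f)+o(1).
\]
The functions $\ee^v$ range over a compact subset of $C^0(M)$. So Proposition \ref{prop:density} and Lemma \ref{lem:mono} give
\[
\int\ee^v\beta_x=\int\ee^v\rho_{u_x}+o(1)\leq\int\ee^v\rho_f+o(1).\qedhere
\]
\end{proof}

\subsubsection*{Proofs of the main results}

\begin{proof}[{\bf Proof of Theorem \ref{thm:dyn}}]
Let $f$ be a solution with $f(0)\in\XX$, and put $Z(t,x)=Z_{f(t)-t}(x)$. Write $v=u_x-f(t)+t$. By \eqref{E}, \eqref{dE} and $\partial_tf\geq0$, for almost every $t$,
\[
\partial_tZ=-\int\ee^v\Big(\nu_f+\frac\kappa2|\nabla v|^2\Big)(\partial_tf-1)\leq\EE\big(u_x,f(t)-t\big)-\int\ee^v\rho_f .
\]
Adding Proposition \ref{prop:lap}, we get $(\partial_t+\GG)Z\leq o(1)$, uniformly in $t$, $x$ and the solution $f$.

The function $Z$ is Lipschitz in $t$, and its derivatives in $x$ are jointly continuous. So It\^o's formula applies, after mollification in $t$. It gives, for $t\leq T$,
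\[
d\big(u_{X_t},S_tf(0)\big)\leq d\big(u_x,f(0)\big)+(1+T)\,o(1)+Y_t .
\]
Here $Y$ is a continuous martingale with $Y_0=0$ and quadratic variation
\[
\langle Y\rangle_t=\frac k{2N}\int_0^t|\nabla Z|^2_g\ \leq\ \frac{Ct}N .
\]
For $b>0$, the exponential martingale inequality bounds the probability of $\sup_{t\leq T}Y_t>b$ by $\exp(-b^2N/2CT)$.

None of these bounds depends on $f$. By Theorem \ref{thm:flow} and \eqref{nonexp}, we can choose $f(0)$ so close to $u_x$ that $d(u_x,f(0))\leq b$ and $|d(\cdot,S_tf(0))-d(\cdot,S_tu_x)|\leq b$ for all $t$. For large $k$ we conclude that
\[
\mathrm{Prob}_x\Big(\sup_{t\leq T}d(u_{X_t},S_tu_x)>4b\Big)\leq\exp\big(-b^2N/2CT\big).
\]
The first assertion now follows from Lemma \ref{lem:dist}.

For the second, choose $T_0$ such that $\|S_tu-u_*\|_{C^1}\leq\delta/3$ for all $u\in\XX$ and $t\geq T_0$. Times $t\leq T_0$ are covered by the first assertion. For $t>T_0$, apply it with accuracy $\delta/3$ to the process restarted at time $t-T_0$. Outside an event of probability $\ee^{-cN}$ we get $\|u_{X_t}-u_*\|_{C^1}\leq2\delta/3$, and hence $\|u_{X_t}-S_tu_x\|_{C^1}\leq\delta$.
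\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:eq}}]
Start Brownian motion from the normalized volume measure, which is invariant. The last paragraph shows that for each $\delta'>0$ the set $\{\|u_x-u_*\|_{C^1}>\delta'\}$ has relative volume at most $\ee^{-cN}$, for some $c>0$ and all large $k$. By Lemma \ref{lem:psi} and \eqref{state}, if $\delta'$ is small enough and $k$ is large, then $\|\psi_x-Pu_*\|_{L^1}\leq\delta/2$ outside this set.
\end{proof}

\section{Holomorphic maps to projective space}

\subsection{Typical maps}

Assume now that $b_1(M)=0$ and $n>m$. Let $\HH_k$ be the space of holomorphic maps $\Phi:M\to\CC\PP^{n-1}$ with $\Phi^*\mathcal O(1)\simeq L^k$. For large $k$ it is the complement of a proper algebraic subset of
\[
\MM_k=\PP\big(H^0(M,L^k)^{\oplus n}\big)=\CC\PP^N .
\]
Its $L^2$-metric is $\int|\dot\Phi|^2$, with the norm given by the Fubini--Study form $\omega_{FS}\in c_1(\mathcal O(1))$. The K\"ahler form of this metric is a constant multiple of $dd^cK_0$, where
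\[
K_0(s)=\int\log|s|^2 .
\]
The function $K_0$ is continuous and psh for $s\neq0$, and $K_0(\zeta s)=K_0(s)+\log|\zeta|^2$. By Bedford--Taylor theory, $(dd^cK_0)^N$ is a probability measure on $\CC\PP^N$ that does not charge proper algebraic subsets. It is therefore the normalized $L^2$-volume of $\HH_k$. We denote it by $\mathrm{Prob}_0$. Recall that $\alpha_{\rm CY}\in c_1(L)$ is the K\"ahler form with $\alpha_{\rm CY}^m=V\mu$.

\begin{theorem}\label{thm:maps}
For every smooth real $(m-1,m-1)$-form $\Theta$ and every $\delta>0$ there is $c>0$ such that, for large $k$,
\[
\mathrm{Prob}_0\Big(\Big|\int_M\Big(\frac1k\Phi^*\omega_{FS}-\alpha_{\rm CY}\Big)\wedge\Theta\Big|>\delta\Big)\leq\ee^{-cN}.
\]
\end{theorem}

The measure $\mathrm{Prob}_0$ depends on $\omega$ only through $\mu$. On a Calabi--Yau manifold we may take $\mu$ to be the measure defined by the holomorphic volume form. A random map then approximates the Ricci-flat metric in $c_1(L)$.

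\subsection{Comparison with finite coupling}

\begin{proof}[{\bf Proof of Theorem \ref{thm:maps}}]
In this proof we measure norms and potentials from a metric on $L$ with curvature form $\alpha_{\rm CY}$. This only shifts the potentials of Section 2 by a fixed smooth function. Put $\psi_s=k^{-1}\log|s|^2$, and write $dd^c\Theta=\gamma\mu$, so that $\int\gamma=0$. The integral in the theorem is $Y(s)=\int\gamma\psi_s$. By symmetry it is enough to bound $\mathrm{Prob}_0(Y>\delta)$.

Take $\lambda>0$ so small that $\nu^\lambda:=1-\lambda\gamma$ lies in $[\frac12,2]$. Take $\kappa=1/4\pi\sigma>0$, and consider the vortex equations with
\[
\tau=\Lambda\alpha_{\rm CY}+\sigma\nu^\lambda .
\]
Equation \eqref{KW} becomes $|s|^2\ee^{-ku}=\nu^\lambda-\kappa\Delta u$. Its solution minimizes the convex functional in
\begin{equation}\label{K}
K(s)=\min_u\Big\{k\int\Big(u\,\nu^\lambda+\frac\kappa2|\nabla u|^2\Big)+\log\int\ee^{k(\psi_s-u)}\Big\}.
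\end{equation}
So $K$ equals $kD(u)$ up to an additive constant, and it has the same homogeneity as $K_0$. By \eqref{metric}, $\mathrm{Prob}_1:=(dd^cK)^N$ is the normalized volume of this vortex moduli space.

\smallskip\noindent
\emph{Step 1.} The equilibrium density satisfies
\[
0\leq\rho_{u_*}=\nu_{u_*}\leq\max\tau/\sigma\leq1+C(\lambda+\kappa),
\]
and it has integral one. So it tends to $1$ in $L^2$ as $(\lambda,\kappa)\to0$. By (P4), the oscillation of $Pu_*$ then tends to zero. Fix $\lambda$ and $\kappa_0$ such that $|\int\gamma Pu_*|<\delta/4$ for all $\kappa\leq\kappa_0$. For each such $\kappa$, Theorem \ref{thm:eq} gives $c>0$ with
\begin{equation}\label{P1}
\mathrm{Prob}_1(Y>\delta/2)\leq\ee^{-cN}\qquad\text{for large }k .
\end{equation}

\noindent
\emph{Step 2.} Jensen's inequality in \eqref{K} gives $K(s)\geq k\int\psi_s\nu^\lambda-\log2$. For an upper bound, fix $b>0$. The $\alpha_{\rm CY}$-psh functions with supremum zero form a compact subset of $L^1$. By Hartogs' lemma there are finitely many smooth functions $u_i$ such that each $\psi$ in this set satisfies $\psi\leq u_i$ and $\int(u_i-\psi)\leq b$ for some $i$. Using the $u_i$, plus constants, in \eqref{K} gives
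\[
\frac{K(s)}k\leq\int\psi_s\nu^\lambda+2b+\frac\kappa2\max_i\|\nabla u_i\|^2 .
\]
Now $\int\psi_s\nu^\lambda=K_0/k-\lambda Y$. Choose first $b$, and then $\kappa\leq\kappa_0$, small enough. For large $k$ we obtain, on all of $\CC\PP^N$,
\[
\Big|\frac{K_0-K}k-\lambda Y\Big|\leq\frac{\lambda\delta}4 .
\]

\noindent
\emph{Step 3.} The set $B=\{K+3k\lambda\delta/4<K_0\}$ contains $\{Y>\delta\}$ and is contained in $\{Y>\delta/2\}$. The comparison principle (P2), applied on $\CC\PP^N$, gives $\mathrm{Prob}_0(B)\leq\mathrm{Prob}_1(B)$. The theorem now follows from \eqref{P1}.
\end{proof}

\appendix
\section{Appendices}

\subsection{Results from pluripotential theory}

Here $\theta$ is a smooth form in an ample class. A general reference is \cite{GZ}.

\medskip\noindent
{\bf (P1)} For continuous $f$, the envelope $Pf$ is continuous, and it is a uniform limit of smooth functions $\vartheta$ with $\alpha_\vartheta>0$. The probability measure $\MA(f)$ is carried by $\{Pf=f\}$. If $f_j\to f$ uniformly, then $Pf_j\to Pf$ uniformly and $\MA(f_j)\to\MA(f)$ weakly \cite{BT,BB}.

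\medskip\noindent
{\bf (P2)} For bounded $\theta$-psh functions $\psi,\psi'$ we have $\int_{\{\psi<\psi'\}}\alpha_{\psi'}^m\leq\int_{\{\psi<\psi'\}}\alpha_\psi^m$ \cite{BT,GZ}.

\medskip\noindent
{\bf (P3)} Let $f$ have bounded Laplacian. Then so does $Pf$, and the two agree to second order almost everywhere on $\{Pf=f\}$. For every $\theta$-psh function $\psi\leq f$, the non-pluripolar measure $\alpha_\psi^m$ coincides with $\alpha_f^m$ on $\{\psi=f\}$ \cite{DT}.

\medskip\noindent
{\bf (P4)} The non-pluripolar measure $\alpha_\psi^m$ has mass at most $V$. If it has mass $V$, it determines $\psi$ up to a constant \cite{Di}. If the probability densities $\alpha_{\psi_j}^m/V\mu$ converge in $L^2$ to $\alpha_\psi^m/V\mu$, then $\psi_j-\sup\psi_j\to\psi-\sup\psi$ uniformly \cite{Ko}.

\medskip\noindent
{\bf (P5)} Let $\vartheta$ be smooth with $\alpha_\vartheta>0$. Every holomorphic section $y$ of $L^k$ satisfies the pointwise bound
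\[
|y|^2\ee^{-k\vartheta}\leq(1+o(1))\,\frac{k^m}{m!}\,\frac{\alpha_\vartheta^m}{\mu}\int|y|^2\ee^{-k\vartheta},
\]
uniformly on $M$ \cite{Be1}. This is a local estimate, proved by the mean value inequality on small balls. It therefore holds uniformly for all the structures $\db+a$, which are locally isomorphic as hermitian holomorphic bundles.

\subsection{Auxiliary lemmas}

\begin{lemma}\label{lem:dim}
Let $u$ be continuous, let $S$ be a compact subset of an open set $U$, and let $b>0$. There is $c>0$ with the following property. For large $k$ and every structure $\db+a$ on $L^k$, the space of holomorphic $n$-tuples has a subspace $W$ of codimension at most $N(\MA(u)(\bar U)+b)$ on which
\[
\int_S|y|^2\ee^{-ku}\leq\ee^{-ck}\int_M|y|^2\ee^{-ku}.
\]
\end{lemma}
\begin{proof}
Let $0\leq\gamma\leq1$ be continuous, equal to $1$ on $S$ and to $0$ outside $U$. Put $f=u-4\delta\gamma$. By (P1) we can fix $\delta>0$ so small that $\MA(f)(\bar U)<\MA(u)(\bar U)+b/2$. The closed set $Q=\bar U\cup\{f-Pf\geq\delta\}$ has the same $\MA(f)$-measure as $\bar U$. By (P1) again, there is a smooth $\vartheta$ with $\alpha_\vartheta>0$ and
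\[
|\vartheta-Pf|\leq\delta,\qquad \MA(\vartheta)(Q)<\MA(u)(\bar U)+b/2 .
\]

Diagonalize the form $\int_Q|y|^2\ee^{-k\vartheta}$ with respect to $\int_M|y|^2\ee^{-k\vartheta}$. By (P5) its trace is at most $N(\MA(\vartheta)(Q)+o(1))$. So for a small fixed $b'>0$, at most $N(\MA(u)(\bar U)+b)$ eigenvalues exceed $1-b'$. Let $W$ be spanned by the remaining eigenvectors. We have $u\geq\vartheta+3\delta$ on $S$, and $u\leq\vartheta+2\delta$ outside $Q$. Hence, for $y\in W$,
\[
\int_S|y|^2\ee^{-ku}\leq\ee^{-3\delta k}\int_M|y|^2\ee^{-k\vartheta}\leq\frac{\ee^{-3\delta k}}{b'}\int_{M\setminus Q}|y|^2\ee^{-k\vartheta}\leq\frac{\ee^{-\delta k}}{b'}\int_M|y|^2\ee^{-ku}.
\]
Take $c=\delta/2$.
\end{proof}

\begin{lemma}\label{lem:psi}
Let $x_k\in\MM_k$ be a sequence, with $k\to\infty$, such that $u_{x_k}\to u$ uniformly. Suppose that $\rho_u=0$ almost everywhere on $\{\nu_u=0\}$. Then $\psi_{x_k}\to Pu$ in $L^1$.
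\end{lemma}
\begin{proof}
The densities $\nu_k=\exp k(\psi_{x_k}-u_{x_k})$ have integral one and are bounded by $C_0$. So $\max(\psi_{x_k}-u_{x_k})\to0$, and the sequence $\psi_{x_k}$ is relatively compact in $L^1$. Let $\psi$ be the limit of a subsequence that also converges almost everywhere. Then $\psi$ is $\theta$-psh and $\psi\leq Pu\leq u$. On $\{\psi<u\}$ we have $\nu_k\to0$ almost everywhere. Since $\nu_k\to\nu_u$ weakly, both $\nu_u$ and $\rho_u$ vanish almost everywhere on that set. By (P3),
\[
\alpha_\psi^m\geq\mathbf 1_{\{\psi=u\}}\alpha_u^m=V\rho_u\,\mu=\alpha_{Pu}^m .
\]
By (P4), equality holds and $\psi-Pu$ is constant. The constant is zero, because $\{\psi=u\}$ is non-empty.
\end{proof}

\begin{remark}
Let $f$ be smooth with $\alpha_f>0$ and $\nu_f>0$. By \cite{SZ} there are holomorphic sections $s_k$ of $L^k$ with $k^{-1}\log|s_k|^2\to f$ in $L^1$. Let $u_k$ solve \eqref{KW} for $s=(s_k,0,\dots,0)$. As in the last proof, the $u_k$ are bounded, and any limit $u$ satisfies $u\geq f$, with $\nu_u=0$ on $\{u>f\}$. Hence
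\[
\kappa\|\nabla(u-f)\|^2=\int(u-f)(\nu_u-\nu_f)\leq0 .
\]
So $u-f$ is constant, and the curvatures of these vortices converge weakly to $\alpha_f$.
\end{remark}

\end{document}
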